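# Depth dependent distinguishability in electrical impedance tomography: bounds for all contrasts and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distinguishability of an inclusion in electrical impedance tomography is the norm of the change it causes in the boundary data. For ball inclusions in the unit ball, bounds in terms of depth are known in the plane, and in higher dimensions for grounded perfect conductors. We prove lower and upper bounds for every contrast, from insulating to perfectly conducting, in every dimension $d\ge2$. The optimal planar lower bound remains valid in all dimensions. The planar upper bound fails in every dimension $d\ge3$, but it holds after multiplication by $d/2$, and this factor is within $1/2$ of the best one. For conductive inclusions and $d\ge4$ the best factor is exactly $(d-1)/2$.

## 1. Introduction

Electrical impedance tomography (EIT) seeks the conductivity inside a body from voltages and currents measured on its surface. The problem is only logarithmically stable [1, 10], and the loss of information is uneven: a deep anomaly leaves a weaker trace in the data than a shallow one. This paper quantifies the effect for a ball inclusion of arbitrary conductivity.

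Let $\mathbb B$ be the unit ball in $\mathbb R^d$, $d\ge2$, and let $S=\partial\mathbb B$. The Dirichlet-to-Neumann (DN) map of the equation $\nabla\cdot(\gamma\nabla u)=0$ is given by
$$\langle\Lambda(\gamma)f,f\rangle=\min\Big\{\int_{\mathbb B}\gamma|\nabla u|^2\,dx: u\in H^1(\mathbb B),\ u|_S=f\Big\}.$$
We consider $\gamma_{C,R}=1+A\chi_{B_{C,R}}$, where the ball $B_{C,R}$ has centre $C$, radius $R$ and closure in $\mathbb B$. The contrast is any $A\in[-1,\infty]\setminus\{0\}$. The value $A=-1$ describes an insulator. For $A=\infty$ the minimum is taken over functions that are constant on the inclusion.

The *distinguishability* of the inclusion is the norm of $\Lambda(\gamma_{C,R})-\Lambda(1)$ on $L^2(S)$. The notion goes back to Isaacson and Cheney [4, 9]. Every non-concentric ball $B_{C,R}$ is the image of a concentric ball $B_{0,r}$ under an inversion that preserves $\mathbb B$. If the inversion sends the origin to $a$, then $\rho=|a|$ measures how close the inclusion is to the boundary. We study the ratio
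$$\mathcal Q=\frac{\|\Lambda(\gamma_{C,R})-\Lambda(1)\|}{\|\Lambda(\gamma_{0,r})-\Lambda(1)\|}.$$
(The bounds in [7, 8] are stated for $1/\mathcal Q$.)

For $d=2$ and $-1<A<\infty$, Garde and Knudsen [8] proved
$$\sqrt{\frac{1+\rho^2}{1-\rho^2}}\le\mathcal Q\le\frac{1+\rho}{1-\rho}.$$
They left open whether these bounds are optimal and whether they hold in three dimensions. Garde and Hyvönen [7] obtained the optimal bounds
$$\frac{1+\rho^2}{1-\rho^2}\le\mathcal Q\le\frac{1+\rho}{1-\rho}\tag{1.1}$$
in every dimension, for inclusions on which the potential is required to *vanish*. As they explain, the restriction arises because Kelvin transformations turn Neumann conditions into Robin conditions when $d\ge3$. Related work treats the planar problem in the conformally invariant $H^{1/2}\to H^{-1/2}$ norm [2], and the linearized problem [11].

We treat all contrasts by keeping the Robin term and expressing it through a tridiagonal operator with known spectrum. Theorem 3.1 gives
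$$\frac{1+\rho^2}{1-\rho^2}\le\mathcal Q\le\frac d2\,\frac{1+\rho}{1-\rho},$$
with $(d-1)/2$ in place of $d/2$ when $d\ge4$ and $A>0$. Theorem 4.1 shows that the factor $(d-1)/2$ is then optimal, and that $d/2$ is asymptotically optimal for insulators. It also shows that the upper bound in (1.1) is false in three dimensions, which answers the question of [8] in the negative. The new content lies in $d\ge3$; in the plane, only an adaptation of [7, 8] is needed.

Functions are real-valued unless stated otherwise. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(S)$, and $\|\cdot\|$ for both its norm and the operator norm. Throughout,
$$\nu=\frac{d-2}2,\qquad z=r^2,\qquad\sigma=\rho r,\qquad\mu=\frac A{2+A}\in[-1,1],\qquad\beta=(1-\mu)\nu.$$

Section 2 derives an exact formula for the distinguishability. The bounds are proved in Section 3, their sharpness is examined in Section 4, and Section 5 concludes. Appendix A contains the case analysis for the upper bound.

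## 2. Kelvin transformation of the Dirichlet-to-Neumann map

### 2.1. Kelvin transformations in the unit ball

Let $0<\rho=|a|<1$, and let $M_a$ be the inversion in the sphere with centre $a/\rho^2$ and radius $\sqrt{1-\rho^2}/\rho$. By [7, Section 2.1], $M_a$ maps $\mathbb B$ onto itself and $B_{0,r}$ onto $B_{C,R}$, where
$$C=\frac{1-r^2}{1-\rho^2r^2}\,a,\qquad R=\frac{1-\rho^2}{1-\rho^2r^2}\,r.$$
Every non-concentric inclusion arises from exactly one pair $(a,r)$. Put $e=-a/\rho$. The conformal factor of $M_a$ is
$$j(x)=\frac{1-\rho^2}{1+\rho^2|x|^2+2\rho\,e\cdot x}.$$
The Kelvin transformation $K_\rho u=j^\nu\,u\circ M_a$ is an involution that preserves harmonicity. For $0\le t<1$ and $\theta\in S$ define
$$G_t(\theta)=\frac{1+t^2+2t\,e\cdot\theta}{1-t^2}.$$

**Lemma 2.1.** *We have $\|K_\rho f\|^2=\langle G_\rho^{-1}f,f\rangle$ for $f\in L^2(S)$. If $u\in H^1(\mathbb B)$, $v=K_\rho u$ and $0<t\le1$, then*
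$$\int_{M_a(B_{0,t})}|\nabla u|^2=\int_{B_{0,t}}|\nabla v|^2+\nu t^{2\nu}\int_S\big(1-G_{\rho t}^{-1}(\theta)\big)v(t\theta)^2\,d\theta.\tag{2.1}$$

*Proof.* On $S$ we have $j=G_\rho^{-1}$ and $j\circ M_a=1/j$, and the surface Jacobian is $j^{d-1}$. This gives the first identity. With $h=j^\nu$, a change of variables turns the left side of (2.1) into $\int_{B_{0,t}}h^2|\nabla(v/h)|^2$. Since $h$ is harmonic, this equals
$$\int_{B_{0,t}}|\nabla v|^2-\int_{\partial B_{0,t}}v^2\,\partial_n\log h.$$
Finally, $t\,\partial_t\log j(t\theta)=G_{\rho t}^{-1}(\theta)-1$. ∎

### 2.2. Tridiagonal operators

Let $d\ge3$ for the rest of this section. Denote by $q_n$ the component of $q\in L^2(S)$ in the spherical harmonics of degree $n$. Let $N=\Lambda(1)$, which multiplies $q_n$ by $n$, and put
$$L=N+\nu,\qquad J=2L^{1/2}(e\cdot\theta)L^{1/2},\qquad L_t=L^{1/2}G_tL^{1/2}=\frac{(1+t^2)L+tJ}{1-t^2}.$$

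We use the Gegenbauer basis of spherical harmonics with axis $e$; see [5]. It splits $L^2(S)$ into sectors $m=0,1,\dots$, according to the degree in the variables orthogonal to $e$. Sector $m$ contains the degrees $n\ge m$, and sector $0$ consists of the zonal functions. By the Gegenbauer recurrence, $J$ is tridiagonal in each sector. Its diagonal is zero, and the entry linking the degrees $n$ and $n+1$ is
$$\sqrt{(n-m+1)(n+m+2\nu)}\le\sqrt{(n+1)(n+2\nu)}.$$
The inequality $2xy\le\xi x^2+y^2/\xi$ (that is, the Schur test) therefore gives, for any numbers $\xi_n>0$,
$$\langle Jq,q\rangle\le\sum_{n\ge0}\Big(\xi_n+\frac{n(n-1+2\nu)}{\xi_{n-1}}\Big)\|q_n\|^2.\tag{2.2}$$
The fraction is omitted for $n=0$. When $\xi_n=n+1$ and $\xi_{n-1}=n$, the coefficient equals $2(n+\nu)$.

The Robin term will be described by
$$X=L_\sigma-\nu,\qquad V=(\ker X)^\perp.$$
We write $X^{-1}$ for the inverse of $X$ on $V$. Part (i) of the next lemma is the classical conformal covariance of $L$; cf. [3, 6].

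**Lemma 2.2.**

(i) *$X$ is unitarily equivalent to $N$, and $X\ge m$ on sector $m$.*

(ii) *On zonal functions, identified with their coefficient sequences, $(1-\sigma^2)X=D^*D$, where*
$$(Dw)_n=\sqrt n\,w_n+\sigma\sqrt{n-1+2\nu}\,w_{n-1},\qquad n\ge1.$$

(iii) *For $q\in V$ and $w\in H^{1/2}(S)$,*
$$\|q_0\|^2\le2\nu\sigma^2\|q\|^2,\qquad\langle X^{-1}q,q\rangle\ge2\langle q,w\rangle-\langle Xw,w\rangle.\tag{2.3}$$

*Proof.* Apply Lemma 2.1 to harmonic functions, with $t=1$ and with $\sigma$ in place of $\rho$. It gives $\langle LK_\sigma f,K_\sigma f\rangle=\langle Lf,f\rangle$, so $U=L^{1/2}K_\sigma L^{-1/2}$ is unitary. Moreover,
$$\langle L_\sigma^{-1}\phi,\phi\rangle=\|K_\sigma L^{-1/2}\phi\|^2=\|L^{-1/2}U\phi\|^2.$$
Hence $X=U^*NU$. Since $U$ commutes with the orthogonal maps fixing $e$, it preserves the sectors. This proves (i).

Part (ii) follows by comparing matrix entries.

By (i) and (ii), $\ker X$ is spanned by the zonal function with coefficients $\psi_n=(-\sigma)^n\sqrt{(2\nu)_n/n!}$, where $(\cdot)_n$ is the rising factorial. Its squared norm is $(1-\sigma^2)^{-2\nu}$. Thus $q\perp\psi$ implies
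$$\|q_0\|^2\le\big(1-(1-\sigma^2)^{2\nu}\big)\|q\|^2\le2\nu\sigma^2\|q\|^2.$$
The second inequality in (2.3) follows from $X\ge0$ by completing the square. ∎

### 2.3. The transformed DN map

Let $\Pi$ be the orthogonal projection onto $V$. On $V$ define the positive definite operator
$$W=1-\mu\,\Pi z^L+\beta X^{-1}.$$

**Proposition 2.3.** *For $d\ge3$ and every contrast,*
$$\|\Lambda(\gamma_{C,R})-\Lambda(1)\|=2|\mu|\sup_{q\in V\setminus\{0\}}\frac{\langle L_\rho r^Lq,r^Lq\rangle}{\langle Wq,q\rangle}.\tag{2.4}$$

*Proof.* The minimizer $u$ with boundary value $K_\rho f$ may be taken harmonic off $\partial B_{C,R}$. Then $v=K_\rho u$ is harmonic off $\partial B_{0,r}$ and equals $f$ on $S$. Write $w(\theta)=v(r\theta)$. Separation of variables gives
$$\int_{B_{0,r}}|\nabla v|^2=r^{2\nu}\langle Nw,w\rangle,\qquad\int_{\mathbb B}|\nabla v|^2=\langle Nf,f\rangle+r^{2\nu}\sum_{n\ge0}\frac{2(n+\nu)}{1-z^{n+\nu}}\|w_n-r^nf_n\|^2.$$
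Put
$$\phi=r^\nu L^{1/2}w,\qquad b=L^{1/2}r^Lf,\qquad T=1-\nu L_\sigma^{-1},\qquad E=\tfrac12(1-z^L).$$
Apply (2.1) with $t=1$ and with $t=r$. The boundary term for $t=1$ cancels against the same term for $\Lambda(1)$, and we obtain
$$\langle(\Lambda(\gamma_{C,R})-\Lambda(1))K_\rho f,K_\rho f\rangle=\min_\phi\Big\{A\langle T\phi,\phi\rangle+\langle E^{-1}(\phi-b),\phi-b\rangle\Big\}.$$
For $A=\infty$, the first term is replaced by the constraint $T\phi=0$.

We have $0\le T\le1$ and $E^{-1}\ge2$, so the functional is strictly convex. The range of $T$ is $V$, and $T^{-1}=1+\nu X^{-1}$ there. At the minimizer, $q=E^{-1}(b-\phi)$ belongs to $V$ and satisfies $\Pi\phi=A^{-1}T^{-1}q$, with $A^{-1}=0$ if $A=\infty$. The minimum equals $\langle q,b\rangle$. Since $2\mu/A=1-\mu$,
$$\Pi b=(A^{-1}T^{-1}+\Pi E)q=(2\mu)^{-1}Wq.$$
The minimum is therefore
$$2\mu\langle W^{-1}\Pi b,\Pi b\rangle=2\mu\sup_{q\in V\setminus\{0\}}\frac{\langle L^{1/2}r^Lq,f\rangle^2}{\langle Wq,q\rangle}.$$
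Divide by $\|K_\rho f\|^2=\langle G_\rho^{-1}f,f\rangle$, take absolute values, and maximize over $f$ first. This gives (2.4). ∎

The same calculation without the inversion, that is with $\rho=0$, gives
$$\|\Lambda(\gamma_{0,r})-\Lambda(1)\|=\max_{n\ge1}\lambda_n,\qquad\lambda_n=\frac{2|\mu|(n+\nu)z^{n+\nu}}{1-\mu z^{n+\nu}+\beta/n}.\tag{2.5}$$
For $d=2$, formula (2.5) also holds, by separation of variables; cf. [8].

## 3. Depth dependent bounds for every contrast

**Theorem 3.1.** *Let $d\ge2$, $A\in[-1,\infty]\setminus\{0\}$ and $r,\rho\in(0,1)$. Put $F_0=(d-1)/2$ if $d\ge4$ and $A>0$, and $F_0=d/2$ otherwise. Then*
$$\frac{1+\rho^2}{1-\rho^2}\le\frac{\|\Lambda(\gamma_{C,R})-\Lambda(1)\|}{\|\Lambda(\gamma_{0,r})-\Lambda(1)\|}\le\min\Big\{F_0,\ 1+\tfrac32(d-2)\rho\Big\}\,\frac{1+\rho}{1-\rho}.\tag{3.1}$$

*Proof.* **The plane.** For $d=2$ the boundary term in (2.1) vanishes. Let $\lambda$ be the operator that multiplies $e^{in\theta}$ by $\lambda_{|n|}$, with $\lambda_0=0$. Lemma 2.1 shows that the distinguishability equals
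$$\|G_\rho^{1/2}\lambda G_\rho^{1/2}\|=\|\lambda^{1/2}G_\rho\lambda^{1/2}\|.$$
The last operator is a symmetric form of the tridiagonal matrix in [8]. With a suitable choice of phases, its entries are
$$\frac{1+\rho^2}{1-\rho^2}\lambda_{|n|}\ \text{ on the diagonal},\qquad\frac\rho{1-\rho^2}\sqrt{\lambda_{|n|}\lambda_{|n+1|}}\ \text{ next to it}.\tag{3.2}$$
The diagonal gives the lower bound, and $G_\rho\le\frac{1+\rho}{1-\rho}$ gives the upper bound.

**The lower bound for $d\ge3$.** Let $n$ maximize $\lambda_n$, and let $q$ be a unit vector of degree $n$ in sector $m=n$. By Lemma 2.2(i), $q\in V$ and $\langle X^{-1}q,q\rangle\le1/n$. Also,
$$\langle L_\rho r^Lq,r^Lq\rangle=\frac{1+\rho^2}{1-\rho^2}(n+\nu)z^{n+\nu}.$$
By (2.4), the distinguishability is at least $\frac{1+\rho^2}{1-\rho^2}\lambda_n$.

**The upper bound for $d\ge3$.** Let $F$ be one of the two numbers in the minimum in (3.1). By (2.4) and (2.5),
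$$\mathcal Q=\Theta\sup_{q\in V\setminus\{0\}}\frac{\langle L_\rho r^Lq,r^Lq\rangle}{\langle Wq,q\rangle},\qquad\Theta=\min_{k\ge1}\frac{(1+\beta/k)z^{-k-\nu}-\mu}{k+\nu}.\tag{3.3}$$
With $\eta=\big(\frac{1-\rho}{1+\rho}\big)^2$ we have
$$\frac{1-\rho}{1+\rho}L_\rho=\eta L+(1-\eta)\frac{2L+J}4.\tag{3.4}$$
We bound this operator by a diagonal one with entries $g_n$. One admissible choice is $g_n=n+\nu$, since $G_\rho\le\frac{1+\rho}{1-\rho}$. By (2.2), another is
$$g_n=\eta(n+\nu)+(1-\eta)\tilde g_n,\qquad\tilde g_n=\frac14\Big(2n+2\nu+\xi_n+\frac{n(n-1+2\nu)}{\xi_{n-1}}\Big).\tag{3.5}$$

In degree $n$ we may bound $\Theta$ by any one term $k=k(n)$ of the minimum in (3.3). This gives $(\Theta g_n/F+\mu)z^{n+\nu}-1\le c_{n,k}$, where
$$c_{n,k}=\alpha_{n,k}\Big(1+\frac\beta k\Big)z^{n-k}+(1-\alpha_{n,k})\mu z^{n+\nu}-1,\qquad\alpha_{n,k}=\frac{g_n}{F(k+\nu)}.\tag{3.6}$$
Write $c_n=c_{n,k(n)}$. Then $\mathcal Q\le F\frac{1+\rho}{1-\rho}$ follows from
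$$\sum_{n\ge0}c_n\|q_n\|^2\le\beta\langle X^{-1}q,q\rangle\qquad\text{for all }q\in V.\tag{3.7}$$

Fix $F$, the weights $g_n$ and the rule $k(\cdot)$. Then both sides of (3.7) are affine in $\mu$, because $X$ and $V$ do not depend on $\mu$. So (3.7) holds on an interval of $\mu$ as soon as it holds at the endpoints. Appendix A chooses the weights and rules, and verifies (3.7) at the required endpoints among $\mu=-1,0,1$. ∎

Both sides of (3.1) tend to $1$ as $\rho\to0$, and both have order $(1-\rho)^{-1}$ as $\rho\to1$. Neither depends on $r$.

The planar comparison of inclusions of equal size in [8] also extends to all dimensions.

**Corollary 3.2.** *If $|C|<1-r$, then*
$$\|\Lambda(\gamma_{C,r})-\Lambda(1)\|\ge\frac{1+\rho^2}{1-\rho^2}\,\|\Lambda(\gamma_{0,r})-\Lambda(1)\|.$$

*Proof.* We have $B_{C,R}\subset B_{C,r}$. By the minimum principle defining $\Lambda$, enlarging the inclusion does not decrease its distinguishability. Now apply (3.1). ∎

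## 4. Sharpness of the bounds

The best constant in the upper bound is
$$F^*(d,A)=\sup_{r,\rho\in(0,1)}\frac{1-\rho}{1+\rho}\,\mathcal Q.$$

**Theorem 4.1.**

(i) *For $d=2$ and all $A$ and $\rho$, the ratio $\mathcal Q$ tends to the lower bound in (3.1) as $r\to0$, and to the upper bound as $r\to1$.*

(ii) *For $d\ge3$ and all $A$, we have $(d-1)/2\le F^*(d,A)\le d/2$. If $d\ge4$ and $A>0$, then $F^*(d,A)=(d-1)/2$.*

(iii) *$F^*(3,A)>1$ for $-1\le A\le2/3$, $A\neq0$.*

(iv) *$F^*(d,-1)=d/2-O(1/d)$ as $d\to\infty$.*

(v) *For $A=\infty$ and every $\rho$, $\inf_r\mathcal Q\to\frac{1+\rho^2}{1-\rho^2}$ as $d\to\infty$.*

*Proof.* (i) As $r\to0$, we have $\lambda_n/\lambda_1\to0$ uniformly in $n\ge2$. The first limit follows from (3.2).

For the second limit, note that $\lambda_{n+1}\ge z\lambda_n$, because
$$\frac{1-\mu z^{n+1}}{1-\mu z^n}\le\frac{n+1}n.$$
Test (3.2) with a vector that is constant on $\ell$ consecutive indices, starting at a maximizer of $\lambda_n$. This gives
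$$\mathcal Q\ge z^\ell\,\frac{1+\rho^2+2\rho(1-1/\ell)}{1-\rho^2}.$$
Let $r\to1$ and then $\ell\to\infty$.

For (ii)–(iv) we use one family of test functions. Put $s=2\nu=d-2$ and
$$q=D^*p,\qquad p=(p_1,p_2,\dots)=\Big(1,\frac t{r\sqrt{s+1}},0,0,\dots\Big),\qquad t\in\{0,1\}.$$
We have $p=Dw$ for a finitely supported $w$. Lemma 2.2(ii) therefore gives $q\in V$ and $\langle X^{-1}q,q\rangle=(1-\sigma^2)\|p\|^2$. As $\rho\to1$,
$$r^Lq\to r^{1+\nu}x,\qquad x=\big(\sqrt s,\ 1+t,\ t\sqrt{2/(s+1)},\ 0,\dots\big).$$
Thus (3.3) and (3.4) yield
$$F^*\ge\frac{\Theta z^{1+\nu}}4\,\frac{\mathcal N_t}{\mathcal W_t},\qquad\mathcal N_t=\langle(2L+J)x,x\rangle,\qquad\mathcal W_t=\lim_{\rho\to1}\langle Wq,q\rangle.\tag{4.1}$$
Direct calculation gives
$$\mathcal N_0=(s+1)(s+2),\qquad\mathcal W_0=1+zs+\beta(1-z)-\mu z^{1+\nu}(s+1),$$
$$\mathcal N_1=(s+4)^2+2+\frac6{s+1},\qquad\mathcal W_1=4+zs+\beta(1-z)+\frac{2+\beta(1-z)}{z(s+1)}-\mu z^{1+\nu}\Big(s+4+\frac2{s+1}\Big).$$

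(ii) Take $t=0$ and let $z\to0$. Then $\Theta z^{1+\nu}\to(1+\beta)/(1+\nu)$ and $\mathcal W_0\to1+\beta$. Hence $F^*\ge(s+1)/2$. The rest follows from Theorem 3.1.

(iii) Take $t=1$, $s=1$ and $z=1/2$. Then $\mathcal N_1=30$ and $\mathcal W_1=7-(\frac12+\frac3{\sqrt2})\mu$. The minimum in (3.3) is attained at $k=1$ or $k=2$, and
$$\Theta z^{3/2}=1-\big(\tfrac12+2^{-3/2}\big)\max\big\{\tfrac23\mu,\tfrac25\mu\big\}.$$
On each of $[-1,0]$ and $[0,\frac14]$, the right side of (4.1) is a quotient of positive affine functions of $\mu$. At $\mu=-1,0,\frac14$ it exceeds $1.04$, $1.07$ and $1.01$, respectively. The value $\mu=\frac14$ corresponds to $A=\frac23$.

(iv) Take $t=1$, $\mu=-1$, $s\ge6$ and
$$z=\frac{(s+2)^2}{2(s+1)(s+4)}=\frac12-O(1/s).$$
Then $z\le\frac12$, and
$$\Theta z^{1+\nu}\ge\min_{k\ge1}\frac{2(k+s)}{k(2k+s)}z^{1-k}=\frac{2(s+1)}{s+2}.$$
Indeed, the terms $k=1,2$ have this value, and the others are at least $2$. Also $\mathcal W_1=s+5+O(1/s)$. Hence (4.1) gives $F^*\ge(s+2)/2-O(1/s)$, and Theorem 3.1 gives $F^*\le d/2$.

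(v) Fix $r$ and $\rho$, and let $\nu\ge1$. With $\xi_n=\sqrt\nu\,(n+1)$, inequality (2.2) gives $J\le2\sqrt\nu\,(N+1)$. Therefore
$$r^LL_\rho r^L\le z^\nu\Big(\frac{1+\rho^2}{1-\rho^2}\,\nu+O(\sqrt\nu)\Big).$$
For $\mu=1$ we also have $W\ge1-z^\nu$ and $\Theta\le z^{-1-\nu}/(1+\nu)$. By (3.3),
$$\limsup_{d\to\infty}\mathcal Q\le z^{-1}\frac{1+\rho^2}{1-\rho^2}.$$
Since $z$ can be taken arbitrarily close to $1$, the claim follows from (3.1). ∎

## 5. Conclusions

For every contrast and every dimension, the ratio of distinguishabilities grows like $(1-\rho)^{-1}$ as the inclusion approaches the boundary, uniformly in $r$. The lower bound known for grounded conductors holds for all the inclusions considered here. The upper bound does not: in every dimension $d\ge3$ it needs an additional factor, which grows linearly with $d$.

The best factor is determined exactly for $d=2$, and for conductive inclusions when $d\ge4$. For $d=3$, and for resistive inclusions when $d\ge4$, we have only shown that it lies in $[(d-1)/2,\,d/2]$. The lower bound is optimal in the plane and, over all contrasts, in the limit $d\to\infty$. We do not claim that it is optimal in a fixed dimension $d\ge3$.

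## Appendix A. Verification of inequality (3.7)

Throughout, $d\ge3$. We use three rules:

- Rule 1: $k(n)=\max\{n,1\}$.
- Rule 2: the same as Rule 1, except that $k(1)=2$.
- Rule 3: $k(n)=1$ for all $n$.

At the three values of $\mu$, formula (3.6) reads
$$c_{n,k}=\begin{cases}\alpha_{n,k}z^{n-k}(1-z^{k+\nu})-(1-z^{n+\nu}),&\mu=1,\ \beta=0,\\ g_nz^{n-k}/(Fk)-1,&\mu=0,\ \beta=\nu,\\ \alpha_{n,k}(1+2\nu/k)z^{n-k}-1-(1-\alpha_{n,k})z^{n+\nu},&\mu=-1,\ \beta=2\nu.\end{cases}$$
Whenever we use $\mu=-1$, we have $\alpha_{n,k}\le1$, so the last term may be dropped.

Put $\chi=\rho^2(1+\eta)$. Then
$$\rho^2\le\chi\le1-\eta,\qquad\chi\le\frac{1+5\rho^2}6.\tag{A.1}$$
These follow from $2\rho^2(1+\rho^2)\le4\rho$ and from $\rho^2\eta\le\rho^2(1-\rho)(1-\rho^2)\le(1-\rho^2)/6$. We also use $\frac{\sigma^2}{1-\sigma^2}\le\rho^2\frac z{1-z}$, and the fact that $(1-z^t)/t$ decreases in $t>0$.

**Lemma A.1.** *Suppose $\beta>0$ and $c_n\le0$ for $n\ge2$. Put $\omega=\sigma^2(1+2\nu c_0/\beta)$. Then (3.7) holds under either of the following conditions.*

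(a) *$c_1\le0$ and $\omega\le1$.*

(b) *For some $\varepsilon>0$,*
$$\max\{\sigma^2,\omega\}\le1-\varepsilon\qquad\text{and}\qquad c_1\Big(\frac1\varepsilon+\frac{(1+2\nu)\sigma^2}{1-\sigma^2}\Big)\le\beta.$$

*Proof.* Replace $c_0$ and $c_1$ by their positive parts, and put $w=c_0q_0+c_1q_1$. The entries of $L$ and $J$ give
$$(1-\sigma^2)\langle Xw,w\rangle\le\big(\sqrt{2\nu}\,\sigma c_0\|q_0\|+c_1\|q_1\|\big)^2+(1+2\nu)\sigma^2c_1^2\|q_1\|^2.$$
In case (a), it follows directly that $\langle Xw,w\rangle\le\beta\langle w,q\rangle$.

In case (b), put $\vartheta=\varepsilon/(1-\sigma^2)\in(0,1]$. Then $2\nu\sigma^2c_0\le\beta(1-\sigma^2)(1-\vartheta)$. The same conclusion follows from $(x+y)^2\le x^2/(1-\vartheta)+y^2/\vartheta$; if $\vartheta=1$, then $c_0=0$.

Now apply (2.3) with $w/\beta$ in place of $w$. It gives $\beta\langle X^{-1}q,q\rangle\ge\langle w,q\rangle$. ∎

**Lemma A.2.** *Let $\mu=1$, $g_n=n+\nu$ and $1+\frac{2\nu^2\rho^2}{1+\nu}\le F\le1+\nu$. Then (3.7) holds with Rule 1.*

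*Proof.* Put $\kappa=(1-1/F)(1-z^{1+\nu})$. Then $c_n\le-\kappa$ for $n\ge1$. Since $\kappa\le\frac\nu{1+\nu}(1-z^{1+\nu})\le1-z^\nu$, we also have
$$c_0+\kappa\le\frac{\nu(1-z^{1+\nu})}{F(1+\nu)z}.$$
By (2.3) and the assumption on $F$, it follows that $(c_0+\kappa)\|q_0\|^2\le\kappa\|q\|^2$. ∎

### A.1. The factor $F=1+3\nu\rho$

We may assume $\rho\le1/3$, since otherwise $F\ge F_0$. Take $g_n=n+\nu$ and Rule 1. Lemma A.2 covers $\mu=1$, so it remains to treat $\mu=-1$.

Use (2.2) with $\xi_0=r$ and $\xi_n=n+1$ for $n\ge1$. In degree $0$, the resulting bound on $X$ is $z\rho(1+2\nu\rho)/(1-\sigma^2)\le zF$. Altogether $X\le\operatorname{diag}(t_n)$, where
$$t_0=zF,\qquad t_n=\frac{1+\rho}{1-\rho}(n+\nu)-\nu\quad(n\ge1).$$
By (2.3) with $w_n=q_n/t_n$, it suffices to show $c_n\le2\nu/t_n$ for all $n$. For $n=0$ this follows from $c_0\le\frac{\nu(1+2\nu)}{(1+\nu)Fz}$. For $n\ge1$ we have $1+c_n\le(1+2\nu/n)/F$, and
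$$\frac{1+2\nu/n}{1+2\nu/t_n}=1+\frac{4\nu\rho(n+\nu)}{n(n+2\nu+\rho n)}\le1+3\nu\rho=F.$$

### A.2. Dimension three, $F=3/2$

Take $g_n=n+\frac12$. We use Rule 1 for $\mu\in[0,1]$. For $\mu\in[-1,0]$ we use Rule 1 if $z\le\frac12$, and Rule 2 if $z>\frac12$.

Lemma A.2 covers $\mu=1$. At $\mu=0$ we have $\omega\le\frac23$, and $c_n\le0$ for $n\ge1$ under each rule used. So Lemma A.1(a) applies.

At $\mu=-1$ we have $\omega\le\frac49$, and $c_n\le0$ for $n\ge2$. If $z\le\frac12$, then $c_1=(1-r^3)/3$. Lemma A.1(b) applies with $\varepsilon=\frac12$, because
$$c_1\Big(2+\frac{2z}{1-z}\Big)=\frac{2(1-r^3)}{3(1-r^2)}\le1.$$
If $z>\frac12$, then
$$c_1=\tfrac35(z^{-1}-z^{3/2})-1\le\tfrac35(2-2^{-3/2})-1<0,$$
and Lemma A.1(a) applies.

### A.3. Resistive inclusions, $d\ge4$, $F=1+\nu$

Here $\nu\ge1$ and $\mu\in[-1,0]$. Use (3.5) with $\xi_0=2$ and $\xi_n=n+1$ for $n\ge1$. Then $g_n\le n+\nu$ for all $n$, and
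$$g_0\le(1+\eta)\frac{1+\nu}2,\qquad g_1=1+\frac{(3+\eta)\nu}4.$$
Put $z_1=\frac{2+2\nu}{5+4\nu}\in[\frac49,\frac12)$. We use Rule 1 for $z\le z_1$ and Rule 2 for $z>z_1$. At both endpoints, $c_n\le0$ for $n\ge2$.

*The endpoint $\mu=0$.* We have $\omega\le\chi-\sigma^2\le1$. If $z\le z_1$ or $z\ge\frac12$, then $c_1\le0$, and Lemma A.1(a) applies. Otherwise,
$$c_1\le\frac1{2z_1}-1=\frac1{4(1+\nu)},$$
and $\max\{\sigma^2,\omega\}\le\frac59$ by (A.1). Lemma A.1(b) then applies with $\varepsilon=\frac49$, since $c_1(\frac94+1+2\nu)\le1\le\nu$.

*The endpoint $\mu=-1$.* Put $z_2=\frac{1+2\nu}{2+2\nu}$. Then $\omega\le\chi z_2$. If $z\ge z_2$, then $c_1\le\frac{1+\nu}{(2+\nu)z}-1\le0$, and Lemma A.1(a) applies.

For $z\le z_2$, take $\varepsilon=\frac{1+\eta}{2+2\nu}$. By (A.1), $\max\{\sigma^2,\omega\}\le\chi z_2\le1-\varepsilon$. Since $\chi\le1$, we also have
$$\frac1\varepsilon+\frac{(1+2\nu)\sigma^2}{1-\sigma^2}\le\frac1{1+\eta}\cdot\frac{2+2\nu-z}{1-z}.$$
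It therefore suffices to prove
$$c_1\le H(z):=(1+\eta)\frac{2\nu(1-z)}{2+2\nu-z}.$$
The function $H$ is decreasing and concave. For $z\le z_1$,
$$c_1\le\frac{g_1(1+2\nu)}{(1+\nu)^2}-1=\frac{\nu\,[3+2\nu+\eta(1+2\nu)]}{4(1+\nu)^2}\le(1+\eta)\frac{\nu(3+2\nu)}{4(1+\nu)^2}=H(z_1)\le H(z).$$
For $z>z_1$ we have $c_1\le\frac{g_1}{(2+\nu)z}-1$. This bound is convex in $z$ and negative at $z=1$. At $z=z_1$ it is at most $H(z_1)$, because
$$\frac1{(2+\nu)z_1}\le\frac{1+2\nu}{(1+\nu)^2}\qquad\text{for }\nu\ge1.$$
Hence it lies below $H$ on $[z_1,1]$.

### A.4. Conductive inclusions, $d\ge4$, $F=\nu+\frac12$

Here $\nu\ge1$ and $\mu\in[0,1]$. We use (3.5) with $\xi_n=n+1$ for $n\ge3$, so that $g_n=n+\nu$ for $n\ge4$.

**The range $z\le\frac12$.** Take $(\xi_0,\xi_1,\xi_2)=(1,\frac{12}5z,2z)$ and Rule 3. Then
$$\tilde g_0=\tfrac12F,\qquad\tilde g_1=F+\tfrac35z,\qquad z\tilde g_2\le\tfrac56+\tfrac23\nu\le F,\qquad z^2\tilde g_3\le1+\tfrac12\nu\le F.$$
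Put $y_n=g_nz^{n-1}/F$ and $\delta=\frac35z+\eta(\frac12-\frac35z)$. It follows that
$$y_0\ge1,\qquad2\sigma^2y_0\le\chi,\qquad y_1=1+\delta/F,\qquad y_n\le1\quad(n\ge2).$$
With $\varepsilon=\frac53\delta$ we have
$$\sigma^2\le\chi-\sigma^2\le1-\varepsilon.\tag{A.2}$$
Indeed, both inequalities are affine in $z$, and they hold at $z=0$ and $z=\frac12$ by (A.1).

At $\mu=0$ we have $c_n=y_n-1$ and $\omega\le\chi-\sigma^2$. Since $\delta\le\frac3{10}(1+\eta)$,
$$c_1\Big(\frac1\varepsilon+\frac{2F\sigma^2}{1-\sigma^2}\Big)\le\frac3{5F}+2\delta\rho^2\le\frac25+\frac35\le\nu.$$
So Lemma A.1(b) applies.

At $\mu=1$, put $\Omega=(1+\nu)/(1-z^{1+\nu})$ and $\kappa=\nu-\delta/F$. Then $\Omega c_n\le-\kappa$ for $n\ge1$, while
$$\Omega c_0+\kappa=y_0-y_1+(1+\nu)\frac{z^\nu(1-z)}{1-z^{1+\nu}}\le y_0-1+\frac{1+\nu}{2^{1+\nu}-1}\le y_0-\frac13.$$
By (A.2), $1-\chi+\frac23\sigma^2\ge\frac23\varepsilon\ge\delta$. Hence
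$$2\nu\sigma^2\big(y_0-\tfrac13\big)\le\nu\big(\chi-\tfrac23\sigma^2\big)\le\nu(1-\delta)\le\kappa.$$
The first inequality in (2.3) now gives (3.7).

**The range $z>\frac12$.** Take $(\xi_0,\xi_1,\xi_2)=(2,\frac32,2)$ and Rule 2. Then
$$\tilde g_0=\frac{1+\nu}2,\qquad\tilde g_1=\frac{7+6\nu}8,\qquad\tilde g_2=\frac{11+7\nu}6,\qquad\tilde g_3=\frac{13+5\nu}4.$$
Thus $g_n\le nF$ for $n\ge2$. This gives $c_n\le0$ for $n\ge2$ at both endpoints.

At $\mu=0$, put $\varepsilon=(1+3\eta)/6$. By (A.1),
$$\omega\le\tfrac43\chi-\tfrac12\rho^2\le\tfrac13+\tfrac12\rho^2\le1-\varepsilon.$$
Also $g_1/F=\frac34+\frac1{2F}+\frac\eta4\le1+\frac\varepsilon2$, so that
$$c_1\le\frac{1+\varepsilon/2}{2z}-1.$$
If $z\ge\frac23$, then $c_1\le0$, and Lemma A.1(a) applies. Otherwise $\sigma^2\le\frac23\rho^2\le1-\varepsilon$, and both $c_1$ and $c_1z/(1-z)$ are at most $\varepsilon/2$. Since $\rho^2\varepsilon\le\frac16$ by (A.1),
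$$c_1\Big(\frac1\varepsilon+\frac{2F\sigma^2}{1-\sigma^2}\Big)\le\frac12+\frac F6\le\nu.$$
So Lemma A.1(b) applies.

At $\mu=1$ it remains to show that $c_0,c_1\le0$. For $n=0,1$ we have $g_n\le n+\nu$, and therefore
$$c_n=\frac{g_n}{Fz}\,\frac{1-z^{n+1+\nu}}{n+1+\nu}-(1-z^{n+\nu})\le(1-z^{n+\nu})\Big(\frac1{Fz}-1\Big).$$
This settles $d\ge5$, where $F\ge2$.

For $d=4$ we may assume $\rho\ge\frac16$, since otherwise Section A.1 gives the stronger factor $1+3\rho$. Then $g_0=1$ and $g_1=(13+3\eta)/8\le\frac{15}8$. Consequently,
$$c_0=(1-z)\Big(\frac{1+z}{3z}-1\Big)\le0,\qquad c_1\le(1-z^2)\Big(\frac{14}{27}g_1-1\Big)\le0.$$
This completes the proof of Theorem 3.1. ∎
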